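\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The structure of Banach spaces with weakly stable unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Banach spaces in which convex combinations of slices of the unit ball are relatively weakly open (property P1). We prove that $X$ has this property up to an arbitrarily small error in norm if and only if every type on $X^*$ has the form $\|\cdot-c\|+r$. We deduce that every space with P1 is an Asplund space whose dual has the Schur property, and that all its separable subspaces are isomorphically polyhedral. A subspace of a space with an unconditional basis has an equivalent norm with P1 if and only if it embeds into $c_0$. Every separable space whose dual is an $\ell_1$-sum of finite-dimensional spaces has P1 after an arbitrarily small change of norm. On the other hand, we construct a space with P1 whose dual does not embed into any such sum.
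\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-zero real Banach space with closed unit ball $B_X$ and unit sphere $S_X$. A complex space may be treated as a real one, since this changes neither its slices nor its weak topology. For $f\in S_{X^*}$ and $\alpha>0$, we write $S(B_X,f,\alpha)$ for the slice $\{x\in B_X: f(x)>1-\alpha\}$. Subspaces are closed, and convex combinations are finite and have positive coefficients.

\begin{definition}
We say that $X$ has
\begin{enumerate}[label=\textup{(\roman*)}]
\item property P1 if all convex combinations of slices of $B_X$ are relatively weakly open in $B_X$;
\item property CWO, or that $B_X$ is weakly stable, if the same is true of all convex combinations of relatively weakly open subsets of $B_X$;
\item property $\overline{\mathrm{P1}}$ if each point of each convex combination $C$ of slices has a relative weak neighbourhood in $B_X$ contained in the norm closure of $C$;
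\item property aP1 (approximate P1) if, for every $\eps>0$, each point of each such $C$ has a relative weak neighbourhood in $B_X$ contained in $C+\eps B_X$.
\end{enumerate}
\end{definition}

The first three properties come from \cite{AL}, \cite{ABHLP}, and \cite{BF}, respectively, and the fourth is introduced here. Haller \cite{H} recently proved that P1 and CWO coincide and that $\overline{\mathrm{P1}}$ is strictly weaker. Thus
\[
\textup{CWO}\iff\textup{P1}\implies\overline{\textup{P1}}\implies\textup{aP1}.
\]

Abrahamsen and Lima asked which Banach spaces have P1 \cite[Section~3]{AL}. The answer is known in several classes. A space $C(K)$ has P1 exactly when $K$ is scattered \cite{AL,HKP}, and an $L_1$-predual has P1 exactly when its dual is $\ell_1(\Gamma)$ \cite{LMR,LM}. Many further spaces whose duals are $\ell_1$-sums of finite-dimensional spaces have P1 or $\overline{\mathrm{P1}}$ \cite{ABHLP,BF}. Much less is available for general spaces. An infinite-dimensional space with P1 has strong forms of the diameter two property \cite{LMR,LM} and contains no complemented copy of $\ell_1$ \cite{ABHLP}.

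Our first result answers the approximate form of the question for all Banach spaces. A \emph{type} on a Banach space $E$ is a function
\[
\tau(f)=\lim_{\U}\|g_\alpha-f\|\qquad(f\in E),
\]
where $(g_\alpha)$ is a bounded family in $E$ and $\U$ is an ultrafilter on its index set (cf.\ \cite{KM}). Borrowing a term from \cite{S}, we call $c\in E$ a \emph{radial centre} of $\tau$ if $\tau(f)=\|f-c\|+r$ for all $f\in E$. The number $r=\tau(c)$ is then the \emph{radius} of $\tau$. We prove in Theorem~\ref{thm:char} that
\[
X\text{ has aP1}\iff\text{every type on $X^*$ has a radial centre}.
\]

This characterisation leads to our main structural results, Theorems~\ref{thm:asplund} and~\ref{thm:poly}. If $X$ has aP1, and in particular if it has P1, then
\begin{itemize}
\item $X$ is an Asplund space and $X^*$ has the Schur property;
\item every separable subspace of $X$ is, for every $\eps>0$, $(1+\eps)$-isomorphic to a polyhedral space whose dual ball has only countably many extreme points.
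\end{itemize}
Recall that a space is \emph{polyhedral} if the unit balls of its finite-dimensional subspaces are polytopes. Thus Fonf's theorem that isometric preduals of $\ell_1$ are isomorphically polyhedral \cite{F1,F2} extends to all separable spaces with weakly stable unit ball.

In Section~\ref{sec:renorm} we return from aP1 to P1. If $X$ embeds into a space with an unconditional basis, then
\[
X\text{ has an equivalent norm with P1}\iff X\text{ embeds into }c_0.
\]
Moreover, every separable space whose dual is an $\ell_1$-sum of finite-dimensional spaces acquires P1 after an arbitrarily small change of norm. We do not know whether every space with aP1 has an equivalent norm with P1.

The known examples suggest that the dual of a space with P1 might always be, up to isomorphism, a subspace of an $\ell_1$-sum of finite-dimensional spaces. In Section~\ref{sec:example} we show that this is false.

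\section{aP1 and types on the dual}

\begin{theorem}\label{thm:char}
For every Banach space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has \textup{aP1}.
\item For every $f\in X^*$ and $\eps>0$, there is a finite-dimensional subspace $F\subset X^*$ such that, for all $g\in X^*$,
\[
\frac{\|g+f\|+\|g-f\|}{2}\geq\|f\|+\dist(g,F)-\eps(1+\|g\|).
\]
\item Every type on $X^*$ has a radial centre.
\item If $C$ is a convex combination of relatively weakly open subsets of $B_X$, $x\in C$, and $\eps>0$, then $C+\eps B_X$ contains a relative weak neighbourhood of $x$ in $B_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). We may assume that $f\neq0$. Consider the slice $S=\{x\in B_X: f(x)>\|f\|-\eps\}$ and the set $C=\frac12S+\frac12(-S)$. Since $0\in C$, there is a finite-dimensional $F\subset X^*$ such that $B_Y\subset C+\eps B_X$, where $Y=\bigcap_{h\in F}\ker h$. Given $y\in B_Y$, choose $u,v\in S$ with $\|y-\frac12(u-v)\|\leq\eps$. Then
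\begin{align*}
\|g+f\|+\|g-f\|&\geq(g+f)(u)-(g-f)(v)\\
&\geq 2g(y)-2\eps\|g\|+2\|f\|-2\eps.
\end{align*}
It remains to note that $\sup_{y\in B_Y}g(y)=\dist(g,F)$.

(ii)$\implies$(iii). Let $\tau$ be the type given by $(g_\alpha)$ and $\U$, and put $r=\inf\tau$. Fix $a,b\in X^*$ and $\eps>0$. Let $h=(a+b)/2$, and take $F$ from (ii) for $f=(a-b)/2$. Let $p_\alpha$ be a point of $F$ nearest to $g_\alpha-h$. The family $(p_\alpha)$ is bounded, so it converges along $\U$ to some $p\in F$. Hence
\[
\lim_{\U}\dist(g_\alpha-h,F)=\tau(h+p)\geq r.
\]
We apply (ii) to $g=g_\alpha-h$, pass to the limit along $\U$, and let $\eps\to0$. This gives
\begin{equation}\label{eq:two}
\tau(a)+\tau(b)\geq\|a-b\|+2r\qquad(a,b\in X^*).
\end{equation}
By \eqref{eq:two}, a minimising sequence for $\tau$ is Cauchy. Since $\tau$ is $1$-Lipschitz, its limit $c$ satisfies $\tau(c)=r$. Taking $b=c$ in \eqref{eq:two}, we get $\tau(a)\geq\|a-c\|+r$. The reverse inequality is the triangle inequality.

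(iii)$\implies$(iv). Let $C=\sum_{i=1}^n\lambda_iU_i$ and $x=\sum_{i=1}^n\lambda_ix_i$ with $x_i\in U_i$. After shrinking the sets $U_i$, we may assume that they are convex. Suppose that the conclusion fails for some $\eps>0$. Then there is a net $(w_\alpha)$ in $B_X$ converging weakly to $x$ with $\dist(w_\alpha,C)\geq\eps$. By separation, there are $g_\alpha\in S_{X^*}$ such that
\begin{equation}\label{eq:sep}
g_\alpha(w_\alpha)\geq\sup_Cg_\alpha+\eps.
\end{equation}
Let $\U$ be an ultrafilter containing the tails of the index set. Let $c$ and $r$ be the radial centre and the radius of the resulting type, and put $k_\alpha=g_\alpha-c$. Then
\[
\lim_{\U}\|f+k_\alpha\|=\|f\|+r\qquad(f\in X^*).
\]
In particular, $\lim_{\U}\|k_\alpha\|=r$, and so $\lim_{\U}g_\alpha(w_\alpha)\leq c(x)+r$.

We claim that every non-empty relatively weakly open $V\subset B_X$ satisfies
\begin{equation}\label{eq:full}
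\lim_{\U}\Big(\sup_Vk_\alpha\Big)\geq r.
\end{equation}
By Bourgain's lemma \cite[Lemma~II.1]{GGMS}, $V$ contains a convex combination of slices, so it suffices to consider $V=S(B_X,f,\delta)$. Let $0<\eta<\delta$, and choose $z_\alpha\in B_X$ with $(f+k_\alpha)(z_\alpha)>\|f+k_\alpha\|-\eta$. Then
\[
\lim_{\U}f(z_\alpha)+\lim_{\U}k_\alpha(z_\alpha)\geq1+r-\eta.
\]
The two limits are at most $1$ and $r$, so they are at least $1-\eta$ and $r-\eta$, respectively. In particular, $\{\alpha: z_\alpha\in V\}\in\U$. Letting $\eta\to0$ proves \eqref{eq:full}.

Applying \eqref{eq:full} to the sets $\{u\in U_i: c(u)>c(x_i)-\eps/2\}$, we obtain
\[
\lim_{\U}\Big(\sup_Cg_\alpha\Big)=\sum_{i=1}^n\lambda_i\lim_{\U}\Big(\sup_{U_i}g_\alpha\Big)\geq c(x)+r-\frac\eps2.
\]
This contradicts \eqref{eq:sep}.

The implication (iv)$\implies$(i) is trivial.
\end{proof}

\begin{corollary}\label{cor:dual}
Property \textup{aP1} depends only on the isometry class of $X^*$. It holds whenever $X^*$ is an $\ell_1$-sum of finite-dimensional spaces.
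\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:char}. For the second, we use a well-known computation (see, for example, \cite[Section~2]{S}). Let $c$ be the coordinatewise limit of $(g_\alpha)$ along $\U$. Then $\tau(f)-\tau(0)=\|f-c\|-\|c\|$ for finitely supported $f$, and hence for all $f$. Thus $c$ is a radial centre of $\tau$.
\end{proof}

\begin{remark}
No condition on the dual norm alone can characterise P1 itself. The space in \cite[Proposition~4.1]{H} fails P1. Its dual is also the dual of a $c_0$-sum of two-dimensional spaces, and that sum has P1 by \cite{ABHLP}.
\end{remark}

\begin{remark}
In the language of \cite{L}, condition (iii) says that $X^*$ is a semi $L$-summand in each of its ultrapowers. Condition (ii) is an extreme form of asymptotic midpoint uniform convexity \cite{DKRRZ}. A related inequality is used in \cite{S} to produce approximate radial centres in the Bourgain--Pisier construction.
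\end{remark}

\section{The Asplund property and polyhedrality}

We begin with a lemma on separated sequences.

\begin{lemma}\label{lem:sep}
Let $X$ have \textup{aP1}, and let $(g_n)$ be a bounded sequence in $X^*$ with $\|g_n-g_m\|\geq\delta>0$ for $n\neq m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $h\in X^*$, there are $n\in\mathbb N$ and $\theta\in\{-1,1\}$ such that $\|h+\theta g_n\|>\|h\|+\delta/3$.
\item The sequence $(g_n)$ does not converge weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the type of $(g_n)$ along a free ultrafilter $\U$, with radial centre $c$ and radius $r$. Since $\|g_n-c\|+\|g_m-c\|\geq\delta$ for $n\neq m$, we have $r\geq\delta/2$. Hence
\[
\tau(h)+\tau(-h)=\|h-c\|+\|h+c\|+2r\geq2\|h\|+\delta,
\]
which gives (a).

For (b), put $k_n=g_n-c$. Then $\lim_{\U}\|f+tk_n\|=\|f\|+r|t|$, uniformly for $(f,t)$ in compact subsets of $X^*\times\mathbb R$. We can therefore choose $n_1<n_2<\dotsb$ so that
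\[
\|f+tk_{n_j}\|\geq(1-4^{-j})(\|f\|+r|t|)
\]
whenever $t\in\mathbb R$ and $f\in\operatorname{span}\{k_{n_i}: i<j\}$. It follows that $(k_{n_j})$ is equivalent to the unit vector basis of $\ell_1$, so it does not converge weakly.
\end{proof}

The dyadic construction in the next proof is in the spirit of Stegall's \cite{St}.

\begin{theorem}\label{thm:asplund}
If $X$ has \textup{aP1}, then $X^*$ has the Schur property and $X$ is an Asplund space.
\end{theorem}

\begin{proof}
A weakly convergent sequence that does not converge in norm has a separated subsequence. Thus $X^*$ has the Schur property by Lemma~\ref{lem:sep}(b).

Suppose that $X$ is not Asplund. By \cite{NP}, there are a non-empty bounded set $K\subset X^*$ and $\delta>0$ such that every non-empty relatively weak-star open subset of $K$ has diameter greater than $2\delta$. In this proof, we call such subsets simply \emph{open}. Removing a closed ball of radius $\delta$ from an open set leaves an open set. Hence every open set $U$ contains a $\delta$-separated sequence $(a_n)$. We apply Lemma~\ref{lem:sep}(a) to $(a_n-a_1)$ and see that, for every $h\in X^*$, there are $a,b\in U$ with
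\begin{equation}\label{eq:step}
\|h+a-b\|>\|h\|+\delta/3.
\end{equation}

We define open sets $U_s$, indexed by finite sequences of signs, starting with $U_\varnothing=K$. Suppose that they have been defined for $|s|=n-1$. Using \eqref{eq:step} once for each such $s$, we find $a_s,b_s\in U_s$ and $x_n\in B_X$ with
\[
\sum_{|s|=n-1}(a_s-b_s)(x_n)>2^{n-1}\delta/3.
\]
Choose open sets $U_{s,1}\ni a_s$ and $U_{s,-1}\ni b_s$ inside $U_s$ so small that
\begin{equation}\label{eq:osc}
\sum_{|s|=n-1}\Big(\inf_{a\in U_{s,1}}a(x_n)-\sup_{b\in U_{s,-1}}b(x_n)\Big)>2^{n-1}\delta/3.
\end{equation}

Let $\mu$ be the uniform product probability on $\{-1,1\}^{\mathbb N}$, and let $r_n$ be the $n$th coordinate function. Pick $p_s\in U_s$ for every $s$, and put $\varphi_m(\omega)=p_{(\omega_1,\dotsc,\omega_m)}$. For a free ultrafilter $\U$ on $\mathbb N$, the formula
\[
T\psi=w^*\text{-}\lim_{m,\U}\int\psi\varphi_m\,d\mu
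\]
defines a bounded operator $T\colon L_1(\mu)\to X^*$. By \eqref{eq:osc}, we have $\big(\int r_n\varphi_m\,d\mu\big)(x_n)>\delta/6$ for $m\geq n$. Hence $\|Tr_n\|\geq\delta/6$ for all $n$. But $(r_n)$ is weakly null in $L_1(\mu)$, so $(Tr_n)$ is weakly null in $X^*$. This contradicts the Schur property.
\end{proof}

\begin{corollary}\label{cor:nodual}
A space with \textup{aP1} contains no copy of $\ell_1$. If it is infinite-dimensional, then it is not isomorphic to a dual space.
\end{corollary}

\begin{proof}
An Asplund space contains no copy of $\ell_1$. Suppose that $X$ has aP1 and is isomorphic to $Z^*$ with $Z$ infinite-dimensional. Then $Z$ embeds into $X^*$, so it has the Schur property and contains $\ell_1$ by Rosenthal's theorem. Thus $\ell_\infty$ is a quotient of the Asplund space $X$, which is impossible.
\end{proof}

We turn to polyhedrality. The next lemma shows that finitely many points can serve as approximate radial centres for the whole dual ball.

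\begin{lemma}\label{lem:finite}
Let $X$ have \textup{aP1}, let $F\subset X^*$ be finite, and let $\eta>0$. There is a finite set $D\subset X^*$ such that, for every $g\in B_{X^*}$, some $c\in D$ satisfies
\begin{equation}\label{eq:gate}
\|g-c\|+\|c-f\|<\|g-f\|+\eta\qquad\text{for all }f\in F.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for every finite $D\subset X^*$, there is $g_D\in B_{X^*}$ for which no $c\in D$ satisfies \eqref{eq:gate}. Direct the finite subsets of $X^*$ by inclusion, and let $\U$ be an ultrafilter containing the tails. If $c$ is the radial centre of the type of $(g_D)$, then
\[
\lim_{\U}\|g_D-c\|+\|c-f\|=\lim_{\U}\|g_D-f\|\qquad(f\in F).
\]
Hence \eqref{eq:gate} holds for $g=g_D$ with some $D\ni c$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $X$ has \textup{aP1}, then every separable subspace of $X$ is contained in a separable subspace with \textup{aP1}.
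\end{lemma}

\begin{proof}
By \cite{SY}, every separable subspace is contained in a separable subspace $Z\subset X$ admitting a linear isometry $J\colon Z^*\to X^*$ with $(Jf)|_Z=f$ for all $f\in Z^*$. Let $\tau$ be the type on $Z^*$ given by $(g_\alpha)$ and $\U$. Let $c$ and $r$ be the radial centre and the radius of the type of $(Jg_\alpha)$. Then $\tau(f)=\|Jf-c\|+r$ for $f\in Z^*$, while
\[
\tau(c|_Z)=\lim_{\U}\|(Jg_\alpha-c)|_Z\|\leq r.
\]
Therefore $c=J(c|_Z)$, and $c|_Z$ is a radial centre of $\tau$. By Theorem~\ref{thm:char}, $Z$ has aP1.
\end{proof}

The device of enlarging norming functionals by factors tending to $1$ is taken from Fonf's work \cite{F1,F2}. Lemma~\ref{lem:finite} allows us to use it without having a countable boundary to start from.

\begin{theorem}\label{thm:poly}
Let $X$ be a separable Banach space with \textup{aP1}, and let $\eps>0$. There is a norm $\tn{\cdot}$ on $X$, with dual unit ball $K$, such that $\|x\|\leq\tn{x}\leq(1+\eps)\|x\|$ for all $x\in X$ and
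\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ext K$ is countable, and all its weak-star accumulation points lie in the norm interior of $K$;
\item $(X,\tn{\cdot})$ is polyhedral;
\item $(X,\tn{\cdot})$ has \textup{aP1}.
\end{enumerate}
Consequently, every separable subspace of an arbitrary space with \textup{aP1} is $(1+\eps)$-isomorphic to a polyhedral space whose dual ball has countably many extreme points.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:asplund}, $X^*$ is separable. Let $(f_j)$ be a dense sequence in $X^*$ with $f_1=0$. Let $D_m$ be the set given by Lemma~\ref{lem:finite} for $F=\{f_1,\dotsc,f_m\}$ and $\eta=m^{-2}$. Put $\delta_m=\eps/m$ and
\[
H_m=\Big\{\pm(1+\delta_m)\frac{c}{\|c\|}: c\in D_m\setminus\{0\}\Big\},\qquad H=\bigcup_{m=1}^\infty H_m.
\]
For every $t>0$, only finitely many points of $H$ lie outside $(1+t)B_{X^*}$. Hence all weak-star accumulation points of $H$ belong to $B_{X^*}$, and $H\cup B_{X^*}$ is weak-star compact. Let $K$ be its weak-star closed convex hull. Then $B_{X^*}\subset K\subset(1+\eps)B_{X^*}$, so $K$ is the dual ball of a norm $\tn{\cdot}$ satisfying the stated estimates. We use the same symbol for the dual norm.

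The main point is that
\begin{equation}\label{eq:interior}
\tn{g}<1\qquad\text{whenever }g\in X^*\text{ and }\|g\|=1.
\end{equation}
Fix such a $g$, and choose $c_m\in D_m$ as in \eqref{eq:gate}. Then
\[
\|g-c_m\|<\min_{j\leq m}\|g-f_j\|+m^{-2}\to0,
\]
so $\|c_m\|\to1$. Taking $f=0$ in \eqref{eq:gate}, we also get $\|c_m\|+\|g-c_m\|<1+m^{-2}$. Therefore
\[
\tn{g}\leq\frac{\|c_m\|}{1+\delta_m}+\|g-c_m\|<1+\frac1{m^2}-\frac{\eps}{m+\eps}\|c_m\|.
\]
The right-hand side is less than $1$ for large $m$, which proves \eqref{eq:interior}.

(a) By Milman's theorem, $\ext K\subset H\cup B_{X^*}$. By \eqref{eq:interior}, $B_{X^*}$ lies in the norm interior of $K$. Hence $\ext K\subset H$, and (a) follows.

(b) Applying \eqref{eq:interior} to a functional that norms $x$, we see that $\|x\|<\tn{x}$ for $x\neq0$. Let $G\subset X$ be finite-dimensional. By compactness, there is $t>0$ with $(1+2t)\|x\|\leq\tn{x}$ on $G$. On $G$, the norm $\tn{\cdot}$ is therefore the maximum of the finitely many functionals in $H\setminus(1+t)B_{X^*}$.

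(c) Let $K_m=\conv(B_{X^*}\cup H_1\cup\dots\cup H_m)$, and let $N_m$ be its Minkowski functional. The set $K_m$ is weak-star compact, so $K_m\subset K\subset(1+\delta_m)K_m$. Thus $N_m\to\tn{\cdot}$ uniformly on bounded sets. Let $q_m$ be the Minkowski functional of $\conv(H_1\cup\dots\cup H_m)$ on its finite-dimensional span $G_m$. Then
\[
N_m(f)=\min_{u\in G_m}\big(\|f-u\|+q_m(u)\big).
\]
Suppose that $(g_\alpha)$ and $\U$ give, in the original norm, a type with radial centre $c$ and radius $r$. Since bounded subsets of $G_m$ are relatively compact,
\[
\lim_{\U}N_m(g_\alpha-f)=\min_{u\in G_m}\big(\|c-f-u\|+r+q_m(u)\big)=N_m(c-f)+r.
\]
Letting $m\to\infty$, we see that $c$ is also a radial centre in the new norm. Now (c) follows from Theorem~\ref{thm:char}.

The last assertion follows from Lemma~\ref{lem:reduction}. Indeed, polyhedrality passes to subspaces, and every extreme functional on a subspace extends to an extreme functional on the whole space.
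\end{proof}

\begin{remark}
These results restrict all equivalent norms at once. For example, $C(K)$ has an equivalent norm with P1 only if $K$ is scattered. Since an infinite-dimensional reflexive space has uncountably many extreme functionals \cite{LP}, a space containing such a subspace has no equivalent norm with P1. By \cite{DFH}, every separable space with P1 has an equivalent real-analytic norm.
\end{remark}

\section{Equivalent norms with P1}\label{sec:renorm}

The first lemma adapts the argument used for finite-dimensional polyhedral spaces in \cite{ABHLP}.

\begin{lemma}\label{lem:c00}
Let $X$ be a subspace of $c_0$ in which the finitely supported vectors are dense. Then $X$ has \textup{CWO}. In particular, finite-dimensional polyhedral spaces have \textup{CWO}.
\end{lemma}

\begin{proof}
Let $x=\sum_{i=1}^n\lambda_ix_i$, where $x_i\in U_i$ and each $U_i\subset B_X$ is relatively weakly open. The set $A=\{k: |x(k)|=1\}$ is finite, and $\gamma=1-\sup_{k\notin A}|x(k)|$ is positive. Put $d_i=(1-t)(x_i-x)$, where $t>0$ is so small that $x+d_i\in U_i$ for all $i$. Then $\sum_i\lambda_id_i=0$, each $d_i$ vanishes on $A$, and $|x+d_i|\leq1-t\gamma$ off $A$.

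The subspace $\{y\in X: y|_A=0\}$ has finite codimension in $X$, so its finitely supported vectors are dense in it. We approximate the $d_i$ by such vectors and subtract their weighted mean. This gives finitely supported $d_i'\in X$ such that
\[
\sum_{i=1}^n\lambda_id_i'=0,\qquad x+d_i'\in U_i,\qquad |x+d_i'|<1\text{ on }\operatorname{supp}d_i'.
\]
If $w\in B_X$ is weakly close enough to $x$, then $|w+d_i'|<1$ on $\operatorname{supp}d_i'$, so $w+d_i'\in B_X$, and moreover $w+d_i'\in U_i$. Hence $w=\sum_i\lambda_i(w+d_i')\in\sum_i\lambda_iU_i$.
\end{proof}

\begin{proposition}\label{prop:c0}
Every subspace $X$ of $c_0$ is, for every $\eps>0$, $(1+\eps)$-isomorphic to a space with \textup{P1}.
\end{proposition}

\begin{proof}
Let $\{0\}=X_0\subset X_1\subset\dotsb$ be finite-dimensional subspaces with dense union in $X$, and let $\eta\in(0,1)$. The coordinate functionals satisfy $\|e_n^*|_{X_k}\|\to0$ for each $k$. Choose $k(n)\to\infty$ so slowly that the numbers $\|e_n^*|_{X_{k(n)}}\|$ are at most $\eta$ and tend to $0$. Let $h_n\in X^*$ be a norm-preserving extension of $e_n^*|_{X_{k(n)}}$. Define $T\colon X\to c_0$ by $Tx=(x(n)-h_n(x))_n$. Then $\|Tx-x\|\leq\eta\|x\|$, and each $T(X_k)$ consists of finitely supported vectors. Thus Lemma~\ref{lem:c00} applies to $T(X)$, and it remains to take $\eta$ small.
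\end{proof}

A \emph{weakly null tree} is a family $(y_s)$, indexed by the non-empty finite sequences of natural numbers, such that $(y_{s^\frown n})_n$ is weakly null for every finite sequence $s$. We use the following theorem of Kalton \cite{K}. A separable space $X$ not containing $\ell_1$ embeds into $c_0$ if there is $M$ such that every weakly null tree in $B_X$ has an infinite branch whose partial sums are bounded by $M$.

\begin{theorem}\label{thm:unc}
Let $X$ be isomorphic to a subspace of a space with an unconditional basis. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has an equivalent norm with \textup{P1}.
\item $X$ has an equivalent norm with \textup{aP1}.
\item $X$ is isomorphic to a subspace of $c_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:c0}, only (ii)$\implies$(iii) needs proof. An equivalent norm on a subspace extends to an equivalent norm on the whole space. We may thus assume that $X$ has aP1 and is a subspace of a space with an $M$-unconditional basis. Let $P_n$ be the basis projections, with $P_0=0$. By Corollary~\ref{cor:nodual}, $X$ does not contain $\ell_1$.

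Fix a weakly null tree in $B_X$. We construct a branch $(y_k)$ of it, integers $0=n_0<n_1<\dotsb$, and points $x_\sigma\in B_X$ indexed by finite sequences of signs, with $x_\varnothing=0$. Writing $Q_k=P_{n_k}-P_{n_{k-1}}$, we require that, for $|\sigma|=k-1$,
\begin{equation}\label{eq:branch}
\Big\|y_k-\frac{x_{\sigma,1}-x_{\sigma,-1}}2\Big\|\leq2^{-k}\quad\text{and}\quad\|(I-Q_k)(x_{\sigma,\pm1}-x_\sigma)\|\leq2^{-k}.
\end{equation}
At step $k$, consider the relatively weakly open sets
\[
U_\sigma=\{x\in B_X: \|P_{n_{k-1}}(x-x_\sigma)\|<2^{-k-1}\}\qquad(|\sigma|=k-1).
\]
By Theorem~\ref{thm:char}(iv), each of the finitely many sets $\frac12U_\sigma+\frac12(-U_\sigma)+2^{-k}B_X$ contains a relative weak neighbourhood of $0$ in $B_X$. We can therefore choose the next point $y_k$ of the branch in all of them. This gives $x_{\sigma,\pm1}\in U_\sigma$ satisfying the first inequality in \eqref{eq:branch}. The second holds if $n_k$ is large enough.

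Fix $m$. For $\theta\in\{-1,1\}^m$ and $k\leq m$, put $d_k(\theta)=x_{\theta|k}-x_{\theta|k-1}$. Since $\sum_kd_k(\theta)=x_\theta$, we have $\|\sum_kQ_kd_k(\theta)\|\leq2$. By unconditionality and \eqref{eq:branch},
\[
\Big\|\sum_{k=1}^m\theta_kd_k(\theta)\Big\|\leq2M+1.
\]
The average of $\theta_kd_k(\theta)$ over all $\theta$ equals the average of $\frac12(x_{\sigma,1}-x_{\sigma,-1})$ over $|\sigma|=k-1$, so it is within $2^{-k}$ of $y_k$. Hence $\|\sum_{k=1}^my_k\|\leq2M+2$, and Kalton's theorem applies.
\end{proof}

We next consider the dual structure studied in \cite{BF}.

\begin{proposition}\label{prop:l1}
Let $X$ be separable, and suppose that $X^*$ is an $\ell_1$-sum of finite-dimensional spaces. Then $X$ is, for every $\eps>0$, $(1+\eps)$-isomorphic to a space with \textup{P1}.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:dual} and Theorem~\ref{thm:asplund}, $X^*$ is separable, so we can write $X^*=(\bigoplus_{n=1}^\infty G_n)_{\ell_1}$. Let $\delta_n=\eps/(2n)$. Choose finite symmetric sets $H_n\subset G_n$ with
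\[
(1+\delta_n)B_{G_n}\subset\conv H_n\subset(1+2\delta_n)B_{G_n}.
\]
For $z\in X^{**}$, put $p_n(z)=\max_{h\in H_n}z(h)$ and $\tn{z}=\sup_np_n(z)$. Then $\|z\|\leq\tn{z}\leq(1+\eps)\|z\|$. The dual ball of $(X,\tn{\cdot})$ contains every $H_n$. For each $m$, it is contained in the weak-star compact set $(1+2\delta_m)\conv(B_{X^*}\cup H_1\cup\dots\cup H_m)$. It follows that the bidual norm of $(X,\tn{\cdot})$ is again $\tn{\cdot}$.

Let $B$ be the unit ball of $(X,\tn{\cdot})$. If $w\in B$, and $f=\sum_nf_n\in S_{X^*}$ with $f_n\in G_n$ satisfies $f(w)=\|w\|$, then $\|w\|\leq\sum_n\|f_n\|/(1+\delta_n)<1$. Consequently,
\begin{equation}\label{eq:slack}
\limsup_np_n(w)<1\qquad(w\in B).
\end{equation}

Let $E_N=(G_1\oplus\dots\oplus G_N)^*$, with the polyhedral norm $\max_{n\leq N}p_n$, and let $R_N\colon X^{**}\to E_N$ be the restriction map. Suppose that $x=\sum_i\lambda_ix_i$, where $x_i\in U_i$ and each $U_i\subset B$ is relatively weakly open. Choose $N$ and $t\in(0,1)$ so that each $U_i$ contains $\{u\in B: \|R_N(u-x_i)\|<3t\}$. By Lemma~\ref{lem:c00}, for every $w\in B$ weakly close enough to $x$, we can write
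\[
R_Nw=\sum_i\lambda_ia_i,\qquad a_i\in B_{E_N},\qquad\|a_i-R_Nx_i\|<t.
\]
Fix such a $w$. Let $z_i\in X^{**}$ agree with $a_i$ on $G_n$ for $n\leq N$ and with $w$ on $G_n$ for $n>N$. Then $\tn{z_i}\leq1$ and $\sum_i\lambda_iz_i=w$.

By \eqref{eq:slack}, there are $M\geq N$ and $\gamma>0$ with $p_n(w)\leq1-\gamma$ for $n>M$. The principle of local reflexivity gives an operator $T$ from the span of the $z_i$ into $X$ such that
\[
Tw=w,\qquad\tn{Tz_i}\leq1+t\gamma,\qquad R_MTz_i=R_Mz_i.
\]
Put $u_i=(1-t)Tz_i+tw$. Then $p_n(u_i)\leq1$ for $n\leq M$, and
\[
p_n(u_i)\leq(1-t)(1+t\gamma)+t(1-\gamma)\leq1\qquad(n>M).
\]
Moreover, $\|R_N(u_i-x_i)\|<3t$. Hence $u_i\in U_i$, and $w=\sum_i\lambda_iu_i\in\sum_i\lambda_iU_i$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:l1}, the norm that separates P1 from $\overline{\mathrm{P1}}$ in \cite[Section~4]{H} is a limit of norms with P1. Since $c_0$ has subspaces without the approximation property \cite[Section~2.d]{LT}, Proposition~\ref{prop:c0} shows that P1 does not imply the approximation property.
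\end{remark}

\section{A space with P1 whose dual is not of \texorpdfstring{$\ell_1$}{l1}-type}\label{sec:example}

The construction iterates the classical fact that the constants form a semi $L$-summand in a real $C(K)$-space \cite{L}. The idea of repeatedly writing a vector as an approximate average of distant vectors, while keeping an asymptotic $\ell_1$-structure, also underlies the examples in \cite{BR,KW}.

Partition $\mathbb N$ into sets $I_n$ with $|I_n|=n$. Fix $k\in\mathbb N$, and let $T_k$ be the tree of sequences of natural numbers of length at most $k$, ordered by extension. A \emph{block} with \emph{parent} $s$ is a set $\beta=\{s^\frown i: i\in I_n\}$, where $|s|<k$ and $n\in\mathbb N$. The blocks partition $T_k\setminus\{\varnothing\}$.

Let $X_k$ be the space of all $z\colon T_k\to\mathbb R$ such that, for every $\eps>0$, only finitely many blocks satisfy $\sum_{r\in\beta}|z(r)|>\eps$. For $s\in T_k$, put
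\[
u_s(z)=z(\varnothing)-2\sum_{\varnothing\neq r\preceq s}z(r).
\]
For a block $\beta$ with parent $s$, put
\[
N_\beta(z)=\sum_{r\in\beta}|z(r)|+\Big|u_s(z)-\sum_{r\in\beta}z(r)\Big|,
\]
and let $\|z\|=\sup_\beta N_\beta(z)$. Since $u_r(z)=u_s(z)-2z(r)$ for $r\in\beta$, the triangle inequality gives
\begin{equation}\label{eq:u}
|u_s(z)|\leq N_\beta(z)\qquad\text{and}\qquad|u_r(z)|\leq N_\beta(z)\quad(r\in\beta).
\end{equation}
In particular, $u_s\in B_{X_k^*}$ for every $s\in T_k$. The norm is $(2k+1)$-equivalent to the maximum of $|z(\varnothing)|$ and $\sup_\beta\sum_{r\in\beta}|z(r)|$. Thus $X_k$ is isomorphic to a $c_0$-sum of finite-dimensional spaces, and the coordinate functionals $e_r^*$ span a dense subspace of $X_k^*$.

\begin{theorem}\label{thm:example}
The separable space $X=(\bigoplus_{k=1}^\infty X_k)_{c_0}$ has \textup{P1}, but $X^*$ is not isomorphic to a subspace of any $\ell_1$-sum of finite-dimensional spaces.
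\end{theorem}

\begin{proof}
We first show that $X_k$ has CWO. Call $F\subset T_k$ \emph{admissible} if it is the union of $\{\varnothing\}$ and finitely many blocks, and contains all initial segments of its members. Every finite subset of $T_k$ lies in an admissible set. For admissible $F$, let $Pz=z\mathbf 1_F$. If $\beta\subset F$, then $N_\beta(Pz)=N_\beta(z)$. For any other block, $N_\beta(Pz)=|u_r(z)|$ for some $r\in F$ depending only on $\beta$. Hence $\|P\|\leq1$, and $P(X_k)$ is a finite-dimensional polyhedral space.

We claim that, if $w\in B_{X_k}$ and $Pw=\sum_j\lambda_ja_j$ is a convex combination with $a_j\in B_{P(X_k)}$, then there are $b_j\in B_{X_k}$ such that
\[
Pb_j=a_j\qquad\text{and}\qquad w=\sum_j\lambda_jb_j.
\]
Put $b_j=a_j$ on $F$. We define the $b_j$ on the remaining blocks by induction on the length of the parent, keeping $\sum_j\lambda_jb_j=w$ and $N_\beta(b_j)\leq1$. Let $\beta$ be such a block, with parent $s$. The numbers $t_j=u_s(b_j)$ are already defined and lie in $[-1,1]$ by \eqref{eq:u}. Moreover, $t\coloneqq u_s(w)=\sum_j\lambda_jt_j$.

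Add an extra index $*$ to $\beta$, and define $y\in\mathbb R^{\beta\cup\{*\}}$ by
\[
y(r)=w(r)\quad(r\in\beta),\qquad y(*)=t-\sum_{r\in\beta}w(r).
\]
Then $\|y\|_1=N_\beta(w)\leq1$, and the coordinates of $y$ add up to $t$. Put $\kappa=(1-\|y\|_1)/2$ and
\[
p=y^++\kappa\mathbf 1_{\{*\}},\qquad q=y^-+\kappa\mathbf 1_{\{*\}}.
\]
These vectors are non-negative, $y=p-q$, $\|p\|_1=(1+t)/2$, and $\|q\|_1=(1-t)/2$. Define
\[
y_j=\frac{1+t_j}{1+t}\,p-\frac{1-t_j}{1-t}\,q.
\]
If $|t|=1$, then all $t_j$ equal $t$, and we omit the term with zero denominator, whose vector is zero. In every case, $\sum_j\lambda_jy_j=y$, $\|y_j\|_1\leq1$, and the coordinates of $y_j$ add up to $t_j$. Setting $b_j=y_j$ on $\beta$, we get $N_\beta(b_j)=\|y_j\|_1\leq1$, which completes the induction. Since $\lambda_j(1\pm t_j)\leq1\pm t$, we also have $|b_j(r)|\leq|w(r)|/\lambda_j$ for $r\notin F$. Thus $b_j\in X_k$, and the claim is proved.

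Now let $x=\sum_j\lambda_jx_j$, where $x_j\in U_j$ and each $U_j\subset B_{X_k}$ is relatively weakly open. There are an admissible $F$ and $\eta>0$ such that each $U_j$ contains $\{z\in B_{X_k}: \|P(z-x_j)\|<\eta\}$. Let $w\in B_{X_k}$ be weakly close enough to $x$. By Lemma~\ref{lem:c00}, $Pw=\sum_j\lambda_ja_j$ with $a_j\in B_{P(X_k)}$ and $\|a_j-Px_j\|<\eta$. By the claim, $w\in\sum_j\lambda_jU_j$. Thus $X_k$ has CWO.

The weak topology of $B_X$ has a base of sets that impose weakly open conditions on finitely many summands separately. To decompose a point $w\in B_X$, we use CWO in those summands, and let all the components agree with $w$ in the others. Hence $X$ has CWO, and so P1.

We turn to the dual. Let $s\in T_k$ with $|s|<k$. The vector $z=\mathbf 1_{\{\varnothing,\,s^\frown i\}}$ has norm $1$, and $u_s(z)=1$ while $u_{s^\frown i}(z)=-1$. Therefore
\begin{equation}\label{eq:far}
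\|u_{s^\frown i}-u_s\|=2\qquad(i\in\mathbb N).
\end{equation}
On the other hand, $\|\sum_{i\in I_n}\pm e^*_{s^\frown i}\|\leq1$ for all choices of signs. If $\phi_1,\dotsc,\phi_m\in B_{X_k^{**}}$, it follows that some $i\in I_n$ satisfies $\sum_{l=1}^m|\phi_l(e^*_{s^\frown i})|\leq m/n$. Since $u_{s^\frown i}-u_s=-2e^*_{s^\frown i}$ and $n$ is arbitrary,
\begin{equation}\label{eq:near}
u_s\in\overline{\{u_{s^\frown i}: i\in\mathbb N\}}^{\,w}.
\end{equation}

Let $L$ be an $\ell_1$-sum of finite-dimensional spaces. Suppose that $v\in L$ lies in the weak closure of a set $A\subset L$ with $\dist(v,A)\geq2$. Choose a projection $Q$ onto finitely many summands with $\|v-Qv\|<1/4$, and then $a\in A$ with $\|Q(a-v)\|<1/4$. We get
\[
\|a\|=\|Qa\|+\|a-Qa\|\geq\big(\|v\|-\tfrac12\big)+\big(2-\tfrac12\big)=\|v\|+1.
\]

Suppose that a linear map $J\colon X_k^*\to L$ satisfies $\|f\|\leq\|Jf\|\leq C\|f\|$ for all $f$. By \eqref{eq:far}, \eqref{eq:near}, and the preceding observation, every $s$ with $|s|<k$ has a successor with $\|Ju_{s^\frown i}\|\geq\|Ju_s\|+1$. As all $u_s$ lie in $B_{X_k^*}$, this forces $C\geq k$. Since $X^*$ contains every $X_k^*$ isometrically, it does not embed into $L$.
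\end{proof}

\begin{remark}
By \eqref{eq:far} and \eqref{eq:near}, the dual in Theorem~\ref{thm:example} has no equivalent asymptotically uniformly convex norm, although it satisfies the midpoint inequality of Theorem~\ref{thm:char}(ii). Asymptotically midpoint uniformly convex spaces without such a norm are already known; see \cite{O}.
\end{remark}

\end{document}
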